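\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{observations}[theorem]{Observations}
\newtheorem{review}[theorem]{Review}
\numberwithin{equation}{theorem}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\barr}{\bar r}
\DeclareMathOperator{\ord}{ord}
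\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{On the ranks of the intersection and the join\\ of two subgroups of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ and $K$ be finitely generated subgroups of a free group, with $H\cap K\ne\{1\}$, and put
$d:=\rank(H)+\rank(K)-\rank\gen{H,K}$. We prove that
\[
\rank(H\cap K)-1\,\le\,\max\{pq : 0\le p<\rank(H),\ 0\le q<\rank(K),\ p+q\le d\},
\]
where $p$ and $q$ are integers. Without the constraint $p+q\le d$, this is the Friedman--Mineyev theorem. With it, it is a conjecture of Soroko, and it completes the list of the possible ranks of $H$, $K$, $H\cap K$ and $\gen{H,K}$. In particular, two non-cyclic subgroups which attain the Hanna Neumann bound generate a group of rank two, which answers a question of Ivanov.

The inequality holds with a sum over double cosets on the left, and for Kurosh ranks in free products of orderable groups. A weaker inequality is obtained for arbitrary free products.

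\medskip
{\footnotesize\noindent 2020 \emph{Mathematics Subject Classification.} Primary: 20E05; Secondary: 20E06, 20E07, 20F60.}
\end{abstract}

\section{Outline}

We begin with the terms needed to state the problem.

\begin{definitions}\label{defs:mu}
Groups act on the left, and modules are left modules. For a subgroup $H$ and an element $s$ of a group, $H^s:=s^{-1}Hs$. A group is \emph{orderable} if it has a total order which is invariant under multiplication on both sides.

For non-negative integers $h$, $k$, $d$, put
\[
\mu(h,k,d):=\max\{pq : p,q\in\mathbb Z,\ 0\le p\le h,\ 0\le q\le k,\ p+q\le d\}.
\]
If $h\le k$, then $\mu(h,k,d)$ equals $\lfloor d^2/4\rfloor$ for $d\le 2h$, equals $h(d-h)$ for $2h\le d\le h+k$, and equals $hk$ for $d\ge h+k$.
\hfill\qed
\end{definitions}

\begin{notation}\label{not:main}
Let $G$ be the free product of a free group $F$ and a family of groups $(G_i\mid i\in I)$. Let $T$ be the associated Bass--Serre tree, with vertex set $VT$, edge set $ET$, and incidence maps $\iota$, $\tau$. The action of $G$ on $ET$ is free.

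Call a subgroup $H$ of $G$ \emph{cofinite} if there is a nonempty $H$-subtree $T_H$ of $T$ such that $H\backslash T_H$ is finite. Let $V_H$ be the set of vertices of $T_H$ whose $H$-stabilizer is trivial. For $H\neq\{1\}$, put
\begin{equation}\label{eq:rank}
\barr(H):=\abs{H\backslash ET_H}-\abs{H\backslash V_H}.
\end{equation}
Put $\barr(\{1\}):=0$. By Bass--Serre theory~\cite{DD}, $H$ is the free product of a free group and the nontrivial vertex groups of $H\backslash T_H$. The rank of that free group plus the number of those vertex groups is the \emph{Kurosh rank} of $H$. It does not depend on $T_H$, and it equals $\barr(H)+1$ when $H\ne\{1\}$.

If $H$ acts freely on $T$, then $H$ is free, `cofinite' means `finitely generated', and $\barr(H)=\max\{\rank(H)-1,0\}$. A reader interested only in free groups may take $I$ to be empty and $T$ to be the Cayley tree of $F$.
\hfill\qed
\end{notation}

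\begin{observations}
Let $H$ and $K$ be finitely generated subgroups of a free group, with $H\cap K\ne\{1\}$. Write
\[
h=\barr(H),\qquad k=\barr(K),\qquad d=\rank(H)+\rank(K)-\rank\gen{H,K}.
\]

\noindent\textbf{1.3.1 Remarks.}
Hanna Neumann~\cite{HN} proved that $\barr(H\cap K)\le 2hk$, and asked whether the factor $2$ could be removed. Friedman~\cite{Friedman} and Mineyev~\cite{Mineyev} removed it. Antol\'in, Martino and Schwabrow~\cite{AMS} extended their theorem to Kurosh ranks in free products of right-orderable groups.

\medskip
\noindent\textbf{1.3.2 Remarks.}
One expects a large intersection to force a small join. Imrich and M\"uller~\cite{IM} took up this question in 1994. Kent~\cite{Kent} and Louder and McReynolds~\cite{LM} showed that if $H$, $K$ and $H\cap K$ have rank two, then so does $\gen{H,K}$. With a view to hyperbolic $3$-manifolds, Guzman~\cite{Guzman} conjectured that if $H$ and $K$ have rank $m\ge2$ and $H\cap K$ has rank at least $m$, then $\gen{H,K}$ has rank at most $m$. This is now known to hold exactly for $m\le4$; see~\cite{Soroko}.

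Ivanov~\cite{Ivanov} gives the estimate $\barr(H\cap K)\le d(d-1)/2$, which is also due to Dicks. Soroko~\cite{Soroko} showed that it is strict for $d\ge3$. Ivanov has asked whether $\barr(H\cap K)=hk>0$ forces $\gen{H,K}$ to have rank two; see~\cite{Soroko}.

\medskip
\noindent\textbf{1.3.3 Remarks.}
Soroko~\cite{Soroko} constructed examples with each value of $\barr(H\cap K)$ up to $\mu(h,k,d)$, and conjectured that there are no others, that is,
\[
\barr(H\cap K)\le\mu(h,k,d).
\]
We prove this conjecture in Theorem~\ref{th:main}. Corollary~\ref{cor:locus} then lists all the possible quadruples of ranks, and Corollary~\ref{cor:extreme} answers Ivanov's question.
\hfill\qed
\end{observations}

The proof resembles an argument of Dicks and Ivanov~\cite{DI}. They embed a part of the pullback graph in a product $A\times B$ of two finite sets attached to $H$ and $K$. They then bound its size by an inequality of Cauchy--Davenport type, which they prove by replacing sets with unions and intersections until an extremal configuration is reached.

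Their sets $A$ and $B$ are the stars of two vertices. Ours are the sets of essential edges, in the sense of Mineyev~\cite{Mineyev}. They count the quotients $ab^{-1}$ in a vertex group, whereas we take the dimension of the span of the formal differences $a-b$. The new point is that this dimension is at most $d-1$.

Section~\ref{sec:lower} contains the examples. Section~\ref{sec:key} proves the inequality for subsets of $A\times B$. Sections~\ref{sec:lead} and~\ref{sec:cycles} supply the linear algebra. In Section~\ref{sec:upper} we prove the main theorem, and we apply the theorem of Dicks and Ivanov to factors which are not orderable.

\section{Lower bounds}\label{sec:lower}

The bound $\mu(h,k,d)$ is attained by adding free factors to two normal subgroups of finite index; compare~\cite{Soroko} and \cite[Proposition~2.3]{DI}.

\begin{proposition}\label{prop:lower}
Let $h,k\ge1$ and $2\le d\le h+k$. There are finitely generated subgroups $H$, $K$ of a free group such that $\barr(H)=h$, $\barr(K)=k$,
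\[
\rank\gen{H,K}=h+k+2-d,\quad\text{and}\quad\barr(H\cap K)=\mu(h,k,d).
\]
\end{proposition}

\begin{proof}
Choose $1\le p\le h$ and $1\le q\le k$ with $p+q=d$ and $pq=\mu(h,k,d)$. Let $F_0$ be free on $\{x,y\}$. Let $H_0$ consist of the elements whose $x$-exponent sum is divisible by $p$, and $K_0$ of those whose $y$-exponent sum is divisible by $q$. The indices of $H_0$, $K_0$ and $H_0\cap K_0$ are $p$, $q$ and $pq$. By Schreier's formula, these are also their values of $\barr$. Since $y\in H_0$ and $x\in K_0$, we have $\gen{H_0,K_0}=F_0$.

Let $F_1$ and $F_2$ be free of ranks $h-p$ and $k-q$. In $F_0\ast F_1\ast F_2$, take $H=H_0\ast F_1$ and $K=K_0\ast F_2$. They generate the whole group, and $H\cap K=H_0\cap K_0$ by normal forms.
\end{proof}

For the smaller values of the intersection we quote the following.

\begin{theorem}[Soroko~\cite{Soroko}]\label{th:soroko}
Let $h,k\ge1$, $1\le d\le h+k$ and $0\le c\le 1+\mu(h,k,d)$ be integers. There are finitely generated subgroups $H$, $K$ of a free group such that $\barr(H)=h$, $\barr(K)=k$, $\rank\gen{H,K}=h+k+2-d$ and $\rank(H\cap K)=c$.\hfill\qed
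\end{theorem}

\section{Subsets of a product and their transforms}\label{sec:key}

In this section, $A$ and $B$ are disjoint finite sets.

\begin{definitions}
Let $C\subseteq A\times B$. We write $\rho(C)$ for the dimension of the span of
\[
\{a-b : (a,b)\in C\}
\]
in the $\Q$-space with basis $A\cup B$.

Regard $C$ as the edge set of a graph with vertex set $A\cup B$. The span consists of the vectors whose coordinates sum to zero on each component. Hence $\rho(C)$ is $\abs A+\abs B$ minus the number of components, isolated vertices included. For instance, if $A$ and $B$ are nonempty, then $\rho(A\times B)=\abs A+\abs B-1$.

For $a\in A$, the \emph{row} $C_a$ is $\{b\in B:(a,b)\in C\}$. For distinct $a,a'\in A$, the \emph{transform of $C$ at $(a,a')$} is the set $C'\subseteq A\times B$ with
\[
C'_a=C_a\cup C_{a'},\qquad C'_{a'}=C_a\cap C_{a'},
\]
and with all other rows unchanged.
\hfill\qed
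\end{definitions}

This operation resembles the transform of Kemperman~\cite{Kemperman} used in~\cite[Section~4]{DI}. It is a standard compression, and it is much easier to analyse.

\begin{lemma}\label{lem:transform}
If $C'$ is a transform of $C$, then $\abs{C'}=\abs C$ and $\rho(C')\le\rho(C)$.
\end{lemma}

\begin{proof}
The two altered rows have the same total size as before, so $\abs{C'}=\abs C$.

\smallskip
\noindent\textbf{Case 1.} $C_a\cap C_{a'}\ne\emptyset$.

The set $\{a,a'\}\cup C_a\cup C_{a'}$ is connected in both graphs, and it contains the ends of every altered edge. The two graphs therefore have the same number of components.

\smallskip
\noindent\textbf{Case 2.} $C_a\cap C_{a'}=\emptyset$.

The new graph is obtained by identifying $a'$ with $a$, and then adding an isolated vertex. The first step removes at most one component, and the second adds one.
\end{proof}

\begin{theorem}[The key inequality]\label{th:key}
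If $C\subseteq A\times B$, then
\[
\abs C\le\mu\bigl(\abs A,\abs B,\rho(C)+1\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $C$ is nonempty. Among the subsets $C'$ of $A\times B$ with $\abs{C'}=\abs C$ and $\rho(C')\le\rho(C)$, choose one which maximizes $\sum_a\abs{C'_a}^2$. A transform at two incomparable rows would increase this sum. By Lemma~\ref{lem:transform}, the rows of $C'$ therefore form a chain under inclusion.

Let $p$ be the number of nonempty rows, and let $q$ be the size of the largest row. The graph of $C'$ has one component with $p+q$ vertices, and its other vertices are isolated. Thus $p+q-1=\rho(C')\le\rho(C)$, while $\abs C=\abs{C'}\le pq$.
\end{proof}

\section{Leading terms}\label{sec:lead}

Throughout this section and the next, Notation~\ref{not:main} holds and every $G_i$ is orderable.

\begin{review}\label{rev:order}
By Vinogradov's theorem~\cite{Vinogradov}, a free product of orderable groups is orderable. We fix an order on $G$ which is invariant on both sides.

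Choose a $G$-transversal $E_0$ in $ET$, and a total order on $E_0$. Order $ET$ lexicographically: for $e,e'\in E_0$, put $ge<g'e'$ if $g<g'$, or if $g=g'$ and $e<e'$. Then, for all $g,g'\in G$ and all $e,e'\in ET$,
\begin{align}
e<e'\ &\Longrightarrow\ ge<ge',\label{eq:left}\\
g<g'\ &\Longrightarrow\ ge<g'e.\label{eq:right}
\end{align}

For $P\le G$, let $\D_P$ be the ring of formal sums $\sum_{g\in P}c_g\,g$ with rational coefficients and well-ordered support. By the Mal'cev--Neumann theorem~\cite{BHN}, $\D_P$ is a division ring containing $\Q P$. The \emph{least term} of a nonzero element is the term $c_g\,g$ indexed by the least element of its support. The least term of a product is the product of the least terms.
\hfill\qed
\end{review}

\begin{definition}\label{def:lead}
Let $P\le G$. Let $M$ be a $\D_P$-space with a finite basis $\mathcal B$, and suppose that each $b\in\mathcal B$ carries a \emph{label} $e_b\in ET$. Labels may be repeated.

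For $e\in ET$, define a $\Q$-linear map $\pi_e\colon M\to\Q\mathcal B$ as follows. If $x=\sum_b\lambda_b b$, then the $b$-coordinate of $\pi_e(x)$ is the coefficient in $\lambda_b$ of the unique $g\in P$ with $ge_b=e$. It is $0$ if there is no such $g$.

If $x\ne0$, then $\{e:\pi_e(x)\neq0\}$ is nonempty. By~\eqref{eq:right} it is a finite union of well-ordered sets, and so it has a least element, denoted $\ord(x)$. Put
\[
\lead(x):=\pi_{\ord(x)}(x)\in\Q\mathcal B-\{0\}.
\]
By~\eqref{eq:right}, only the least terms of the $\lambda_b$ are involved in $\ord(x)$ and $\lead(x)$. Hence, if $\lambda\in\D_P$ has least term $cg$, then~\eqref{eq:left} gives
\begin{equation}\label{eq:scale}
\ord(\lambda x)=g\ord(x),\qquad\lead(\lambda x)=c\lead(x).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:lead}
In Definition~\ref{def:lead}, let $N$ be a $\D_P$-subspace of $M$, and let $N_0$ be the $\Q$-span of $\{\lead(x):x\in N-\{0\}\}$. Then $\dim_{\D_P}N=\dim_\Q N_0$.
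\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_n\in N-\{0\}$ such that the $\lead(x_j)$ form a basis of $N_0$. Suppose that $\sum_j\lambda_jx_j=0$ with some $\lambda_j\ne0$. Let $e$ be the least of the edges $\ord(\lambda_jx_j)$ with $\lambda_j\neq0$. Applying $\pi_e$ and using~\eqref{eq:scale}, we get a nontrivial rational relation among the $\lead(x_j)$, which is a contradiction. Thus $\dim N\ge n$.

Now choose an $n$-element subset $\mathcal B'$ of $\mathcal B$ such that the coordinate projection $N_0\to\Q\mathcal B'$ is injective. For each nonzero $x\in N$, the vector $\lead(x)$ has a nonzero coordinate in $\mathcal B'$, and hence so does $x$. Thus $N$ embeds in $\D_P\mathcal B'$, and $\dim N\le n$.
\end{proof}

\section{Cycles and potentials}\label{sec:cycles}

\begin{definitions}\label{defs:cycles}
Let $H$ be a nontrivial cofinite subgroup of $G$, with a chosen tree $T_H$.

A \emph{chain} for $H$ is a function $ET\to\Q$ whose support is a well-ordered subset of $ET_H$. We write chains as formal sums of edges, and we denote the set of chains by $\Ch(H)$. By~\eqref{eq:right}, $\Ch(H)$ is a $\D_H$-space, with $H$ acting by translation, and any $H$-transversal in $ET_H$ is a basis. For $v,w\in VT$, we write $[v,w]$ for the signed sum of the edges of the path from $v$ to $w$.

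Let $\Ch_0(H)$ be the $\D_H$-space whose basis is an $H$-transversal in $V_H$; it contains $V_H$. Define a $\D_H$-linear map
\[
\partial\colon\Ch(H)\to\Ch_0(H),\qquad e\mapsto\tau e-\iota e,
\]
where each vertex outside $V_H$ is read as $0$. The kernel is denoted $Z(H)$, and its elements are the \emph{cycles} for $H$. Each $w\in V_H$ has finite valence in $T_H$, and a chain $z$ is a cycle if and only if
\begin{equation}\label{eq:kirchhoff}
\textstyle\sum_{\tau e=w}z(e)=\sum_{\iota e=w}z(e)\quad\text{for all } w\in V_H.
\end{equation}

An edge is \emph{essential} for $H$ if it is the least element of the support of a nonzero cycle. By~\eqref{eq:left}, the essential edges form an $H$-set.
\hfill\qed
\end{definitions}

The next lemma is Mineyev's count~\cite{Mineyev}, with formal series in place of square-summable ones. For the use of division rings in this subject, see also~\cite{AJ}.

\begin{lemma}\label{lem:essential}
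The map $\partial$ is surjective, $\dim Z(H)=\barr(H)$, and there are exactly $\barr(H)$ orbits of essential edges for $H$.
\end{lemma}

\begin{proof}
Take $x\in H-\{1\}$. For $w\in V_H$ we have $\partial[w,xw]=(x-1)w$, and $x-1$ is invertible in $\D_H$. Thus $\partial$ is surjective, and~\eqref{eq:rank} gives the dimension of its kernel.

Take an $H$-transversal in $ET_H$ as a basis of $\Ch(H)$, and label each basis element with itself. For a nonzero chain $z$, the edge $\ord(z)$ is the least element of its support. The vector $\lead(z)$ is a nonzero multiple of the basis element in the orbit of that edge. The last assertion now follows from Lemma~\ref{lem:lead}, with $N=Z(H)$.
\end{proof}

We now bring in the second subgroup, and the join.

\begin{hypotheses}\label{hyp}
Let $H$ and $K$ be cofinite subgroups of $G$, with chosen trees $T_H$ and $T_K$. Let $S$ be a finite subset of $G$ such that
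\begin{enumerate}[(i).]
\item $1\in S$;
\item the double cosets $HsK$, $s\in S$, are distinct;
\item $L_s:=H^s\cap K$ is nontrivial for each $s\in S$.
\end{enumerate}
Put $J:=\gen{H,K,S}$. The main case is $S=\{1\}$, where $J=\gen{H,K}$.

For $s\in S$, put $T_{L_s}:=s^{-1}T_H\cap T_K$. This is nonempty, for otherwise $L_s$ would fix the edges of the shortest path from $s^{-1}T_H$ to $T_K$. It is therefore an $L_s$-subtree of $T$.

Put $T_J:=J(T_H\cup T_K)$. The graph $T_H\cup T_K$ is connected, since $1\in S$, and it meets its translate by each element of $H\cup K\cup S$. Hence $T_J$ is a $J$-subtree of $T$. It has finitely many orbits, so $J$ is cofinite. Notice that $\Ch(H)$ and $\Ch(K)$ are subsets of $\Ch(J)$.
\hfill\qed
\end{hypotheses}

\begin{lemma}\label{lem:pullback}
With Hypotheses~\ref{hyp}, the map
\[
\Phi\colon\bigsqcup_{s\in S}L_s\backslash ET_{L_s}\to(H\backslash ET_H)\times(K\backslash ET_K),\qquad L_se\mapsto(Hse,Ke),
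\]
is injective, and so each $L_s$ is cofinite. If $z\in Z(L_s)$, then $sz\in Z(H)$ and $z\in Z(K)$.
\end{lemma}

\begin{proof}
The map is the usual pullback map, as in~\cite[Section~6]{DI}. Suppose that $L_se$ and $L_{s'}e'$ have the same image. Then $e'=ye$ and $s'e'=xse$ for some $y\in K$ and $x\in H$. Since $G$ acts freely on $ET$, we have $s'y=xs$. Hence $s'=s$ and $y\in L_s$, as required.

Let $z\in Z(L_s)$. Then $z$ is a chain for $K$. If $w\in V_K$, then either $w\in V_{L_s}$, or no edge in the support of $z$ is incident to $w$. In both cases~\eqref{eq:kirchhoff} holds at $w$, and so $z\in Z(K)$. By~\eqref{eq:left}, $sz$ has well-ordered support, and the same argument shows that $sz\in Z(H)$.
\end{proof}

The proof of the next result adapts a fixed-point argument familiar from $L^2$-cohomology; see Peterson and Thom~\cite{PT}.

\begin{proposition}\label{prop:join}
With Hypotheses~\ref{hyp}, let $U$ be the $\D_J$-subspace of $\Ch(J)$ spanned by $Z(H)\cup Z(K)$. Then $\dim U\ge\barr(J)$.
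\end{proposition}

\begin{proof}
Call a function $\psi\colon VT_J\to\Ch(J)/U$ a \emph{potential} if
\[
\psi(\tau e)-\psi(\iota e)=e+U\quad\text{for all }e\in ET_J.
\]
Any two potentials differ by a constant. The group $J$ acts on the set of potentials by $(g\psi)(w)=g\,\psi(g^{-1}w)$.

If $g\neq1$ fixes two potentials, then $g-1$ annihilates their constant difference. Since $g-1$ is invertible in $\D_J$, we see that
\begin{equation}\label{eq:unique}
\text{each element of $J-\{1\}$ fixes at most one potential.}
\end{equation}

We claim that $H$ fixes a potential. Choose a vertex $v$ of $T_H$. By Lemma~\ref{lem:essential}, there is $m\in\Ch(H)$ with $\partial m=v$ in $\Ch_0(H)$, where $v$ is read as $0$ if $v\notin V_H$. Then $\psi_H(w):=m+[v,w]+U$ defines a potential. For $x\in H$, the constant $\psi_H-x\psi_H$ is represented by
\[
m-xm+[v,xv]\in\Ch(H).
\]
This chain is annihilated by $\partial$, so it lies in $Z(H)\subseteq U$. The claim is proved. Similarly, $K$ fixes a potential $\psi_K$.

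For $s\in S$, the nontrivial group $L_s$ fixes both $s^{-1}\psi_H$ and $\psi_K$. By~\eqref{eq:unique}, $s^{-1}\psi_H=\psi_K$. Taking $s=1$, we get $\psi_H=\psi_K=:\psi$. Thus $\psi$ is fixed by $H$, $K$ and $S$, and hence by $J$.

Now $\psi(gw)=g\psi(w)$ for all $g\in J$ and $w\in VT_J$. In particular, $\psi$ vanishes at each vertex with a nontrivial $J$-stabilizer. The values of $\psi$ span $\Ch(J)/U$, because their differences include the images of all the edges. Therefore $\dim(\Ch(J)/U)\le\abs{J\backslash V_J}$, and
\[
\dim U\ge\abs{J\backslash ET_J}-\abs{J\backslash V_J}=\barr(J).\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{theorem}\label{th:main}
Suppose that Notation~\ref{not:main} holds, that every $G_i$ is orderable, and that $H$, $K$, $S$, $J$ are as in Hypotheses~\ref{hyp}. Put
\[
d:=\barr(H)+\barr(K)+1-\barr(J).
\]
Then $d\ge1$, and
\[
\sum_{s\in S}\barr(H^s\cap K)\ \le\ \mu\bigl(\barr(H),\barr(K),d\bigr).
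\]
\end{theorem}

\begin{proof}
Let $A$ be the set of $H$-orbits of essential edges for $H$, and let $B$ be the corresponding set for $K$. We regard $A$ and $B$ as disjoint. Let $C$ be the image under $\Phi$ of the set of all orbits of essential edges for the groups $L_s$, $s\in S$.

If $e$ is the least edge of a nonzero $z\in Z(L_s)$, then $se$ is the least edge of $sz$. Hence $C\subseteq A\times B$, by Lemma~\ref{lem:pullback}. By Lemmas~\ref{lem:essential} and~\ref{lem:pullback},
\[
\abs A=\barr(H),\qquad\abs B=\barr(K),\qquad\abs C=\sum_{s\in S}\barr(L_s).
\]
In view of Theorem~\ref{th:key}, it suffices to prove that
\begin{equation}\label{eq:goal}
\rho(C)\le d-1.
\end{equation}

Choose an $H$-transversal $\mathcal B_H$ in $ET_H$ and a $K$-transversal $\mathcal B_K$ in $ET_K$. Let
\[
M:=\D_J\mathcal B_H\oplus\D_J\mathcal B_K
\]
be the $\D_J$-space having their formal disjoint union as a basis. Label each basis element with the edge that it is, and identify $A$ and $B$ with subsets of $\mathcal B_H$ and $\mathcal B_K$. The first summand of $M$ contains $\D_H\mathcal B_H=\Ch(H)$, and the second contains $\Ch(K)$. Let $\sigma\colon M\to\Ch(J)$ be the $\D_J$-linear map which sends each basis element to its label. On $\Ch(H)$ and on $\Ch(K)$, it is the inclusion map.

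Let $W$ be the $\D_J$-subspace of $M$ spanned by $Z(H)\oplus Z(K)$, and put $N:=W\cap\ker\sigma$. By Lemma~\ref{lem:essential}, $\dim W\le\barr(H)+\barr(K)$. By Proposition~\ref{prop:join}, $\dim\sigma(W)\ge\barr(J)$. Hence
\begin{equation}\label{eq:kernel}
\dim N\le d-1.
\end{equation}

Consider any $(a,b)\in C$. There are $s\in S$ and a nonzero $z\in Z(L_s)$, with least edge $e$, such that $(a,b)=(Hse,Ke)$. We may assume that $z(e)=1$. Put
\[
x:=s^{-1}{\cdot}(sz,0)-(0,z)\in M.
\]
By Lemma~\ref{lem:pullback}, $x\in W$. Also $\sigma(x)=z-z=0$, so $x\in N$.

We have $\ord(sz,0)=se$ and $\lead(sz,0)=a$. By~\eqref{eq:scale}, $\ord(s^{-1}{\cdot}(sz,0))=e$ and $\lead(s^{-1}{\cdot}(sz,0))=a$. Likewise, $\ord(0,z)=e$ and $\lead(0,z)=b$. Since $a$ and $b$ are distinct basis elements, it follows that $x\ne0$ and
\[
\lead(x)=a-b.
\]
This holds for every $(a,b)\in C$. By Lemma~\ref{lem:lead}, $\rho(C)\le\dim N$, and~\eqref{eq:goal} follows from~\eqref{eq:kernel}.
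\end{proof}

In a free group, with $S=\{1\}$, we have $d=\rank(H)+\rank(K)-\rank\gen{H,K}$, and the theorem is Soroko's conjecture. We can now list the possible ranks.

\begin{corollary}\label{cor:locus}
Let $m,n\ge2$ and $c,v\ge0$ be integers. The following are equivalent.
\begin{enumerate}[\normalfont(i).]
\item Some free group has subgroups $H$, $K$ such that $H$, $K$, $H\cap K$, $\gen{H,K}$ have ranks $m$, $n$, $c$, $v$, respectively.
\item Either $v=m+n$ and $c=0$, or
\[
2\le v<m+n\quad\text{and}\quad c\le1+\mu(m-1,\,n-1,\,m+n-v).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that (i) holds. Clearly $2\le v\le m+n$, which gives (ii) when $c=0$. If $c\ge1$, apply Theorem~\ref{th:main} with $I=\emptyset$ and $S=\{1\}$.

Conversely, the case $v=m+n$ is realized in $H\ast K$, and the other cases are given by Theorem~\ref{th:soroko}.
\end{proof}

Three special cases deserve to be recorded. The second answers Ivanov's question, and the third is the sharp replacement for Guzman's conjecture.

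\begin{corollary}\label{cor:extreme}
Let $H$ and $K$ be finitely generated subgroups of a free group.
\begin{enumerate}[\normalfont(i).]
\item $\rank\gen{H,K}+2\sqrt{\barr(H\cap K)}\le\rank(H)+\rank(K)$.
\item If $\barr(H\cap K)=\barr(H){\cdot}\barr(K)>0$, then $\gen{H,K}$ has rank two. More generally, if $S$ is as in Hypotheses~\ref{hyp} and $\sum_{s\in S}\barr(H^s\cap K)=\barr(H){\cdot}\barr(K)>0$, then $\gen{H,K,S}$ has rank two.
\item If $H$ and $K$ have rank $m\ge2$ and $H\cap K$ has rank at least $m$, then
\[
\rank\gen{H,K}\le2m-\lceil2\sqrt{m-1}\,\rceil.
\]
This bound is attained for every $m\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). This is clear if $H\cap K=\{1\}$. Otherwise it follows from Theorem~\ref{th:main}, since $\mu(h,k,d)\le d^2/4$.

(ii). Write $h=\barr(H)$ and $k=\barr(K)$. The inequality $\mu(h,k,d)\ge hk>0$ forces $d\ge h+k$, that is, $\barr(J)\le1$. Since $J$ contains $H$, it is not cyclic.

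(iii). The bound follows from (i). For sharpness, apply Proposition~\ref{prop:lower} with $h=k=m-1$ and $d=\lceil2\sqrt{m-1}\,\rceil$. Here $2\le d\le2h$ and $\lfloor d^2/4\rfloor\ge m-1$.
\end{proof}

We turn to arbitrary factors $G_i$, where $ET$ need have no invariant order. In place of Theorem~\ref{th:key} we use the inequality of Dicks and Ivanov itself, through their main theorem. Nothing above depends on the results quoted next.

\begin{review}\label{rev:last}
(i). Suppose that Notation~\ref{not:main} holds. Let $\alpha$ be the least order of a finite subgroup of $G$ with at least three elements, and put $\theta:=\alpha/(\alpha-2)$. Put $\theta:=1$ if there is no such subgroup. By~\cite[Theorem~6.3]{DI}, if $H$ and $K$ are finitely generated and act freely on $T$, then $H\cap K$ is finitely generated and $\barr(H\cap K)\le2\theta{\cdot}\barr(H){\cdot}\barr(K)$.

(ii). For a group $P$, let $I_P$ be the augmentation ideal of $\Q P$, and let $\U(P)$ be the algebra of affiliated operators. Modules over $\U(P)$ have a dimension which is additive on exact sequences and is preserved by induction to a larger group. If $P$ is infinite and finitely generated, then $\U(P)\otimes_{\Q P}I_P$ has dimension $b_1^{(2)}(P)+1$, where $b_1^{(2)}$ is the first $L^2$-Betti number. See~\cite[Chapters~6 and~8]{Lueck}.

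(iii). Let $L\le H$ be finitely generated free groups. By a theorem of Jaikin-Zapirain~\cite{Jaikin}, there is a subgroup $H'$, with $L\le H'\le H$, whose rank equals the dimension of the image of $\U(H)\otimes_{\Q L}I_L\to\U(H)\otimes_{\Q H}I_H$.
\hfill\qed
\end{review}

\begin{theorem}\label{th:general}
Suppose that Notation~\ref{not:main} holds, with arbitrary $G_i$. Let $H$ and $K$ be finitely generated subgroups of $G$ which act freely on $T$, with $H\cap K\ne\{1\}$. Put $\delta:=\barr(H)+\barr(K)-b_1^{(2)}(\gen{H,K})$. Then
\[
\barr(H\cap K)\ \le\ 2\theta\cdot\min\{\barr(H),\delta\}\cdot\min\{\barr(K),\delta\}.
\]
\end{theorem}

\begin{proof}
Write $L=H\cap K$ and $J=\gen{H,K}$. For $P\le J$, put $M_P:=\U(J)\otimes_{\Q P}I_P$. Since $H$ and $K$ generate $J$, the difference map $M_H\oplus M_K\to M_J$ is surjective. By Review~\ref{rev:last}(ii), its kernel has dimension $\delta+1$. This kernel contains the diagonal image of $M_L$. Hence the image of $M_L$ in $M_H$ has dimension at most $\min\{\barr(H),\delta\}+1$.

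By Review~\ref{rev:last}, $L$ is finitely generated, and there is a finitely generated $H'$ with $L\le H'\le H$ and $\barr(H')\le\min\{\barr(H),\delta\}$. In the same way we obtain $K'$ with $L\le K'\le K$ and $\barr(K')\le\min\{\barr(K),\delta\}$. Now $H'\cap K'=L$, and the result follows from Review~\ref{rev:last}(i).
\end{proof}

We end with what remains to be done.

\begin{remarks}
(i). Theorem~\ref{th:general} is not sharp in general. In a free group, for $d\le\min\{\barr(H),\barr(K)\}$, it gives $2(d-1)^2$, whereas the true bound is $\lfloor d^2/4\rfloor$.

(ii). We do not know whether Theorem~\ref{th:main} holds when the $G_i$ are only assumed to be torsion-free. It fails in the presence of torsion. By~\cite[Section~2]{DI}, $C_2\ast C_3$ has free subgroups with $\barr(H)=1$, $\barr(K)=2$ and $\barr(H\cap K)=12$.
\hfill\qed
\end{remarks}

\begin{thebibliography}{99}
\footnotesize

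\bibitem{AJ} Y. Antol\'in and A. Jaikin-Zapirain, \emph{The Hanna Neumann conjecture for surface groups}, Compos. Math. \textbf{158} (2022).

\bibitem{AMS} Y. Antol\'in, A. Martino and I. Schwabrow, \emph{Kurosh rank of intersections of subgroups of free products of right-orderable groups}, Math. Res. Lett. \textbf{21} (2014).

\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{DI} W. Dicks and S. V. Ivanov, \emph{On the intersection of free subgroups in free products of groups}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008); arXiv:math/0702363.

\bibitem{Friedman} J. Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, with an appendix by W. Dicks, Mem. Amer. Math. Soc. \textbf{233} (2015).

\bibitem{Guzman} R. K. Guzman, \emph{Hyperbolic $3$-manifolds with $k$-free fundamental group}, Topology Appl. \textbf{173} (2014).

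\bibitem{IM} W. Imrich and T. M\"uller, \emph{On Howson's theorem}, Arch. Math. (Basel) \textbf{62} (1994).

\bibitem{Ivanov} S. V. Ivanov, \emph{On joins and intersections of subgroups in free groups}, J. Comb. Algebra \textbf{2} (2018).

\bibitem{Jaikin} A. Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem{Kemperman} J. H. B. Kemperman, \emph{On complexes in a semigroup}, Indag. Math. \textbf{18} (1956).

\bibitem{Kent} A. Kent, \emph{Intersections and joins of free groups}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem{LM} L. Louder and D. B. McReynolds, \emph{Graphs of subgroups of free groups}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem{Lueck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Mineyev} I. Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. (2) \textbf{175} (2012).

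\bibitem{BHN} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949).

\bibitem{HN} H. Neumann, \emph{On the intersection of finitely generated free groups}, Publ. Math. Debrecen \textbf{4} (1956); Addendum, ibid. \textbf{5} (1957/58).

\bibitem{PT} J. Peterson and A. Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. \textbf{185} (2011).

\bibitem{Soroko} I. Soroko, \emph{Realizable ranks of joins and intersections of subgroups in free groups}, Internat. J. Algebra Comput. \textbf{30} (2020).

\bibitem{Vinogradov} A. A. Vinogradov, \emph{On the free product of ordered groups}, Mat. Sbornik N.S. \textbf{25} (1949).

\end{thebibliography}

\end{document}
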